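\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}

\title[Expansion without logarithms]{Expansion without logarithms for the complex Monge--Amp\`ere equation with cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the expansion formula of Yin and Zheng for the singular complex Monge--Amp\`ere equation of conical K\"ahler--Einstein metrics. The proof also shows that the logarithmic terms allowed by their formula never occur.
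\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a smooth divisor in a K\"ahler manifold and let $0<\beta<1$. A K\"ahler metric on the complement of $D$ has cone angle $2\pi\beta$ if, in holomorphic coordinates with $D=\{z_1=0\}$, it is uniformly equivalent to
\[
\omega_{cone}=\sqrt{-1}\,\partial\bar\partial\Big(\beta^{-2}\abs{z_1}^{2\beta}+\sum_{a=2}^n\abs{z_a}^2\Big).
\]
We study how such a metric behaves near $D$ when it is Einstein.

The linear theory of these metrics rests on Donaldson's Schauder estimate \cite{Do}, which has since been reproved by other methods \cite{GS,GY,dBE}. Brendle \cite{Br} obtained further regularity for small cone angles. Using the edge calculus, Jeffres, Mazzeo and Rubinstein \cite{JMR} proved for all $\beta$ that the potential has an expansion in powers of $\abs{z_1}$ and $\log\abs{z_1}$. Yin and Zheng \cite{YZ}, following a method of Yin \cite{Yin}, gave another proof and restricted the terms that can appear. Recently de Borbon \cite[Appendix A]{dB} showed that uniform equivalence to $\omega_{cone}$ already forces a K\"ahler--Einstein metric to have an expansion. All of these expansions allow logarithms.

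We work in the local setting of \cite{YZ}. On the unit ball $B_1\subset\C^n$, let $\varphi$ be a real solution of
\begin{equation}\label{eqn:main}
\det(\varphi_{i\bar j})=\frac{e^{\lambda\varphi+h}}{\abs{z_1}^{2-2\beta}},
\end{equation}
where $\lambda$ is a real constant and
\begin{enumerate}[(S1)]
\item $h$ is smooth on $B_1$;
\item $\varphi$ belongs to Donaldson's space $C^{2,\alpha}_\beta$ (see Section \ref{subsec:schauder});
\item $c^{-1}\omega_{cone}\le\sqrt{-1}\,\partial\bar\partial\varphi\le c\,\omega_{cone}$ for some $c>1$.
\end{enumerate}
Put $\rho=\abs{z_1}^\beta/\beta$, $\theta=\arg z_1$, $\xi=(z_2,\dots,z_n)$ and
\[
U=\{\abs{\xi}<2/3\},\qquad \Omega=\{\abs{z_1}<2/3\}\times U.
\]
The set $\Omega$ is relatively compact in $B_1$ and contains $\{\rho<1/2,\ \abs\xi<1/2\}$. We write $C_b^\infty$ for the smooth functions each of whose derivatives is bounded.

\begin{thm}\label{thm:main}
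Let $\varphi$ solve \eqref{eqn:main} and assume (S1)--(S3). For every $q>0$ there is a finite sum
\begin{equation}\label{eqn:poly}
P=\sum_{j,r,s\ge0}c_{jrs}(\xi)\,\abs{z_1}^{2\beta j}z_1^r\bar z_1^s,\qquad c_{jrs}\in C_b^\infty(U),
\end{equation}
such that, for all $k_1,k_2,k_3\ge0$,
\[
\abs{(\rho\partial_\rho)^{k_1}\partial_\theta^{k_2}\nabla_\xi^{k_3}(\varphi-P)}\le C(q,k_1,k_2,k_3)\,\rho^q\qquad\text{on }\Omega\setminus D.
\]
\end{thm}

The main theorem of \cite{YZ} asserts that, for each fixed $\abs\xi<1/2$, the function $\varphi$ and all its $\xi$-derivatives can be approximated to any order, with the same control of $(\rho\partial_\rho)^{k_1}\partial_\theta^{k_2}$, by linear combinations of
\[
\rho^{2j+\frac k\beta}(\log\rho)^m\cos l\theta,\qquad \rho^{2j+\frac k\beta}(\log\rho)^m\sin l\theta.
\]
Here $j,k,l,m$ and $(k-l)/2$ are nonnegative integers and $m\le\max\{0,k-1\}$. Since
\[
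\abs{z_1}^{2\beta j}z_1^r\bar z_1^s=(\beta\rho)^{2j+\frac{r+s}{\beta}}e^{i(r-s)\theta},
\]
their theorem follows from Theorem \ref{thm:main} by taking real parts, with $k=r+s$ and $l=\abs{r-s}$. Moreover, only $m=0$ is needed. We have not found this last fact in the literature.

The general plan is that of \cite{YZ,Yin}: regard $\xi$ as a parameter, solve the equation for the Laplacian in $z_1$, and improve the order of the expansion step by step. The plan becomes much shorter in the coordinate $w=\log z_1$, for three reasons.

First, translations in $w$ are holomorphic and preserve $D$ and the form of the equation, just as translations in $\xi$ do. So the classical difference quotient argument bounds all derivatives in $w$ and $\xi$ at once. This replaces the scaled interior estimates and the regularity theory for quasilinear systems in \cite[Section 3 and Appendix]{YZ}.

Second, the equation expresses $\varphi_{w\bar w}$ through multiples of $\abs{z_1}^{2\beta}$ and of products $f_wg_{\bar w}$. Such terms never contain a pure power of $z_1$ or of $\bar z_1$, and only pure powers could produce logarithms. In \cite{YZ} the product $f_wg_{\bar w}$ is split into its $\rho$ and $\theta$ parts, which hides this cancellation. Keeping it intact removes all the bookkeeping of logarithmic terms.

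Third, the Cauchy kernel inverts $\partial_{\bar w}$ by a convolution in $w$, which commutes with every derivative we need. Thus a single integral controls the remainder, and the tangential derivatives of $\varphi$ need no equations of their own.

Apart from textbook facts, the only result we quote is Donaldson's linear estimate, which is also the starting point of \cite{YZ}.

We end with the geometric application. Call $\omega$ a conical K\"ahler--Einstein metric if $Ric(\omega)=\mu\omega$ away from $D$ and $\omega$ has a local potential satisfying (S2) and (S3) near each point of $D$. Following \cite[Section 3]{Do}, where this property is proved for the Green's function of $\omega_{cone}$, call a function \emph{$\beta$-smooth} if it is locally of the form $\Phi(z,\abs{z_1}^{2\beta})$ with $\Phi$ smooth.

\begin{cor}\label{cor:main}
These local potentials of a conical K\"ahler--Einstein metric are $\beta$-smooth.
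\end{cor}

\section{Preliminaries}

We assume $n\ge2$. If $n=1$, replace $\varphi$ by $\varphi+\abs{z_2}^2$ and $h$ by $h-\lambda\abs{z_2}^2$.

\subsection{Coordinates}
The indices $a,b$ run from $2$ to $n$. Write $w=\log z_1=x_1+iy_1$ and $z_a=x_a+iy_a$. Then
\[
\partial_w=z_1\partial_{z_1},\qquad \partial_{x_1}=\beta\rho\partial_\rho,\qquad\partial_{y_1}=\partial_\theta .
\]
The letter $X$ denotes any of the $2n$ commuting real vector fields $\partial_{x_1},\partial_{y_1},\partial_{x_a},\partial_{y_a}$, and $X^\gamma$ denotes a product of $\abs\gamma$ of them. These fields are smooth on all of $\C^n$. The complex Hessian of $u$ in a unitary frame of $\omega_{cone}$ is
\[
H(u)=\begin{pmatrix}\abs{z_1}^{-2\beta}u_{w\bar w}&\abs{z_1}^{-\beta}u_{w\bar b}\\ \abs{z_1}^{-\beta}u_{a\bar w}&u_{a\bar b}\end{pmatrix}.
\]

Let $\tau_t$ be the flow of $X$. It is a translation in $(w,\xi)$, and $\abs{z_1}=e^{x_1}$. Therefore
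\begin{equation}\label{eqn:flow}
H(u\circ\tau_t)=e^{tN}\,\big(H(u)\circ\tau_t\big)\,e^{tN},
\end{equation}
where $N=\operatorname{diag}(\beta,0,\dots,0)$ if $X=\partial_{x_1}$, and $N=0$ otherwise. Differentiating at $t=0$ gives
\begin{equation}\label{eqn:comm}
H(Xu)=XH(u)+NH(u)+H(u)N.
\end{equation}

\subsection{Donaldson's estimate}\label{subsec:schauder}
Let $C^\alpha_\beta$ be the usual H\"older space in the coordinates $(\rho e^{i\theta},\xi)$. Locally it contains $\rho$ and all smooth functions of $z$. A real function $u$, twice continuously differentiable away from $D$, belongs to $C^{2,\alpha}_\beta$ if
\[
u,\quad u_a,\quad \abs{z_1}^{-\beta}u_w\quad\text{and the entries of }H(u)
\]
lie in $C^\alpha_\beta$, and $\abs{z_1}^{-\beta}u_w$ and $\abs{z_1}^{-\beta}u_{w\bar b}$ vanish on $D$. Its norm is the sum of these $C^\alpha_\beta$ norms.

The definition in \cite{YZ} implies this one on relatively compact sets, which is all we use. It differs in two ways. It uses $\abs{z_1}^{1-\beta}\partial_{z_1}$ instead of $\abs{z_1}^{-\beta}\partial_w$, and the resulting factor $e^{i\theta}$ preserves H\"older functions vanishing on $D$. It also lists $\nabla_\xi^2u$ instead of $\nabla_\xi u$, and Taylor's formula in $\xi$ recovers the latter from $u$ and $\nabla_\xi^2u$.

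Decreasing $\alpha$, we assume from now on that $0<\alpha<\min\{1,\beta^{-1}-1\}$.

\begin{thm}[{Donaldson \cite[Sections 2 and 4.2]{Do}}]\label{thm:schauder}
Let $V'\Subset V\Subset B_1$ be open. Let $A$ be a Hermitian matrix function on $V$ with $A\ge\Lambda^{-1}I$ and $\norm{A}_{C^\alpha_\beta(V)}\le\Lambda$, whose $(1,a)$ entries vanish on $D$. Then every $u\in C^{2,\alpha}_\beta(V)$ satisfies
\[
\norm u_{C^{2,\alpha}_\beta(V')}\le C\Big(\norm{\tr(AH(u))}_{C^\alpha_\beta(V)}+\norm u_{C^\alpha_\beta(V)}\Big),
\]
where $C$ depends only on $n,\alpha,\beta,\Lambda,V'$ and $V$.
\end{thm}

In \cite{Do} the coefficients are normalized to equal $I$ at a point of $D$, and are then brought close to $I$ by a dilation. As $A$ is block diagonal on $D$, the normalization is a linear change of $z_1$ and of $\xi$ separately. Both steps are controlled by $\Lambda$, and away from $D$ the estimate is classical. This gives the stated dependence of $C$.

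\subsection{The complex Monge--Amp\`ere equation}
In the above notation, \eqref{eqn:main} and (S3) read
\begin{equation}\label{eqn:MA}
\log\det H(\varphi)=\lambda\varphi+h,\qquad c^{-1}I\le H(\varphi)\le cI.
\end{equation}
Away from $D$, the function $\varphi$ is $C^{2,\alpha}$ because $\tr H(\varphi)$ is H\"older continuous. It is then smooth there by standard elliptic regularity \cite[Lemma 17.16]{GT}.

Let $M=(\varphi_{a\bar b})$ be the tangential block of $H(\varphi)$, so that $c^{-1}I\le M\le cI$. Computing $\det H(\varphi)$ by the Schur complement of $M$, we obtain
\begin{equation}\label{eqn:schur}
\varphi_{w\bar w}=\abs{z_1}^{2\beta}\,\frac{e^{\lambda\varphi+h}}{\det M}+\sum_{a,b}(M^{-1})_{ba}\,\varphi_{w\bar b}\,\varphi_{a\bar w}.
\end{equation}

\section{Estimates for $\varphi$}

Bounds on the derivatives $X^\gamma\varphi$ are due to \cite[Section 4]{JMR} and \cite[Theorem 3.1]{YZ}. Here we obtain them from Theorem \ref{thm:schauder} alone. In the next theorem and its proof, all spaces and bounds are local in $B_1$, and $t\neq0$ is small.

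\begin{thm}\label{thm:conormal}
$X^\gamma\varphi\in C^{2,\alpha}_\beta$ for every $\gamma$.
\end{thm}

\begin{proof}
Fix $X$, and write $u_t=u\circ\tau_t$ and $\delta_tu=(u_t-u)/t$. In the coordinates $(\rho e^{i\theta},\xi)$, the map $\tau_t$ is a dilation or rotation of the first factor, or a translation. With \eqref{eqn:flow}, this shows that $u\mapsto u_t$ is uniformly bounded on $C^\alpha_\beta$ and on $C^{2,\alpha}_\beta$. We use three remarks.
\begin{enumerate}[(a)]
\item If $u\in C^{2,\alpha}_\beta$, then $Xu\in C^\alpha_\beta$, because $u_w=\beta\rho\cdot\abs{z_1}^{-\beta}u_w$.
\item If $Xf\in C^\alpha_\beta$, then $\delta_tf=\int_0^1(Xf)_{\sigma t}\,d\sigma$ is bounded in $C^\alpha_\beta$.
\item Let $u\in C^{2,\alpha}_\beta$ be smooth away from $D$. Suppose that $\tr(A_tH(\delta_tu))$ is bounded in $C^\alpha_\beta$, where the matrices $A_t$ satisfy the hypotheses of Theorem \ref{thm:schauder} uniformly. By (a), (b) and that theorem, $\delta_tu$ is bounded in $C^{2,\alpha}_\beta$. The H\"older bounds and the vanishing on $D$ persist as $t\to0$, so $Xu\in C^{2,\alpha}_\beta$.
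\end{enumerate}

\emph{First derivatives.} By \eqref{eqn:flow} and \eqref{eqn:MA}, we have $\log\det H(\varphi_t)=\lambda\varphi_t+h_t+2t\tr N$. Subtracting \eqref{eqn:MA} and dividing by $t$ gives
\[
\tr\big(A_tH(\delta_t\varphi)\big)=\delta_t(\lambda\varphi+h)+2\tr N,
\]
where
\[
A_t=\int_0^1\big((1-\sigma)H(\varphi)+\sigma H(\varphi_t)\big)^{-1}d\sigma.
\]
The matrices $A_t$ are uniformly positive, bounded in $C^\alpha_\beta$ and block diagonal on $D$, because $H(\varphi)$ and $H(\varphi_t)$ are. The right hand side is bounded in $C^\alpha_\beta$ by (a) and (b). By (c), $\delta_t\varphi$ is bounded in $C^{2,\alpha}_\beta$ and $X\varphi\in C^{2,\alpha}_\beta$.

\emph{Higher derivatives.} Suppose that the theorem holds for $\abs\gamma\le k$, where $k\ge1$. By \eqref{eqn:comm}, $X^\gamma H(\varphi)\in C^\alpha_\beta$ for $\abs\gamma\le k$. Let $u=X^\gamma\varphi$ with $\abs\gamma=k$, and let $A=H(\varphi)^{-1}$. Applying $X^\gamma$ to \eqref{eqn:MA} and using \eqref{eqn:comm}, we get
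\[
\tr(AH(u))=f,
\]
where $f-\lambda u-X^\gamma h$ is a polynomial in the entries of $A$ and of the matrices $X^{\gamma'}H(\varphi)$ with $\abs{\gamma'}<k$. Hence $Xf\in C^\alpha_\beta$.

Now put $A_t=H(\varphi_t)^{-1}$. By \eqref{eqn:flow}, $\tr(A_tH(u_t))=f_t$. Since $A_t-A=-tA_tH(\delta_t\varphi)A$, it follows that
\[
\tr\big(A_tH(\delta_tu)\big)=\delta_tf+\tr\big(A_tH(\delta_t\varphi)AH(u)\big).
\]
The right hand side is bounded in $C^\alpha_\beta$ by (b) and the first step. So $Xu\in C^{2,\alpha}_\beta$ by (c).
\end{proof}

For $q\ge0$, let $\cR_q$ be the space of smooth complex valued functions $u$ on $\Omega\setminus D$ such that
\[
\abs{X^\gamma u}\le C_\gamma\,\rho^q\qquad\text{for every }\gamma.
\]
These spaces are preserved by each $X$, decrease as $q$ increases, and satisfy $\cR_q\cR_{q'}\subset\cR_{q+q'}$.

\begin{cor}\label{cor:start}
The function $\varphi_0(\xi)=\varphi(0,\xi)$ lies in $C_b^\infty(U)$, and $\varphi-\varphi_0\in\cR_1$.
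\end{cor}

\begin{proof}
By Theorem \ref{thm:conormal}, each $u=X^\gamma\varphi$ is continuous on $\overline\Omega$ and satisfies $\abs{u_w}\le C\rho$ there. Since $u$ is real, this means $\abs{\rho\partial_\rho u}+\abs{\partial_\theta u}\le C\rho$. This is the required bound for every derivative of $\varphi-\varphi_0$ that involves $\partial_{x_1}$ or $\partial_{y_1}$.

Integrating in $\rho$ gives $\abs{u(z_1,\xi)-u(0,\xi)}\le C\rho$. In particular, every $\xi$-derivative of $\varphi(z_1,\cdot)$ converges uniformly as $z_1\to0$, with error $O(\rho)$. This proves the remaining claims.
\end{proof}

\section{Expansion}

\subsection{Formal consideration}
Let $\cP$ be the ring of finite sums \eqref{eqn:poly}, with complex valued coefficients. It is preserved by each $X$. A monomial $m=\abs{z_1}^{2\beta j}z_1^r\bar z_1^s$ satisfies
\begin{equation}\label{eqn:eigen}
m_w=(\beta j+r)\,m,\qquad m_{\bar w}=(\beta j+s)\,m.
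\end{equation}
It lies in $\cR_d$, where $d=2j+(r+s)/\beta$ is its \emph{degree}. So $\cP\subset\cR_0$, and every monomial other than $1$ lies in $\cR_1$.

Call $m$ \emph{mixed} if both eigenvalues in \eqref{eqn:eigen} are positive. For example, $\abs{z_1}^{2\beta}$ is mixed. Let $\cP_+\subset\cP$ be the set of sums that involve only mixed monomials. The next lemma is the reason why there are no logarithms.

\begin{lem}\label{lem:formal}
\begin{enumerate}[(1)]
\item $\cP\,\cP_+\subset\cP_+\subset\cR_1$.
\item If $P,Q\in\cP$, then $P_w,Q_{\bar w}\in\cR_1$ and $P_wQ_{\bar w}\in\cP_+$.
\item Every element of $\cP_+$ equals $Q_{w\bar w}$ for some $Q\in\cP_+$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues in \eqref{eqn:eigen} are nonnegative, and they add when monomials are multiplied. This gives (1). Every monomial occurring in $P_w$ has positive first eigenvalue, and every monomial occurring in $Q_{\bar w}$ has positive second eigenvalue. This gives (2). For (3), divide each term by the product of its two eigenvalues.
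\end{proof}

\subsection{Finite expansion}
For $q\ge1$, let
\[
\cE_q=\cP+\cR_q .
\]
This is a subring of $\cR_0$, preserved by each $X$ and by complex conjugation. Theorem \ref{thm:main} says that $\varphi\in\cE_q$ for all $q$. Every $u\in\cE_q$ can be written as $u_0(\xi)+v$ with $u_0\in C_b^\infty(U)$ and $v\in\cE_q\cap\cR_1$. In particular, $u$ extends continuously to $\Omega$.

The following lemma and its proof are as in \cite{Yin,YZ}.

\begin{lem}\label{lem:smooth}
Let $G\subset\mathbb R^k$ be open and convex, and let $F\in C_b^\infty(G)$. If the components of $u:\Omega\to G$ lie in $\cE_q$, then $F(u)\in\cE_q$. In particular, $C_b^\infty(\Omega)\subset\cE_q$.
\end{lem}

\begin{proof}
Write $u=u_0+v$ as above and fix an integer $L\ge q$. By Taylor's formula,
\[
F(u)=\sum_{\abs\kappa<L}\frac{\partial^\kappa F(u_0)}{\kappa!}\,v^\kappa+\sum_{\abs\kappa=L}\frac{L\,v^\kappa}{\kappa!}\int_0^1(1-\sigma)^{L-1}\,\partial^\kappa F(u_0+\sigma v)\,d\sigma .
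\]
The first sum lies in the ring $\cE_q$. The integrals lie in $\cR_0$ by the chain rule, so the second sum lies in $\cR_L\subset\cR_q$. For the last assertion, take $G=\Omega$ and $u(z)=z$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $q\ge1$ with $\beta q\notin\mathbb Z$. If $u\in\cR_0$ and $u_{w\bar w}\in\cR_q$, then $u\in\cE_q$.
\end{lem}

\begin{proof}
Put $p=\beta q$, so that $\rho^q$ is a constant multiple of $\abs{z_1}^p$. Let $k$ be the integer with $k-1<p<k$. Let $\cR$ be the space of smooth functions $f$ on $(\C\setminus\{0\})\times U$ with $\abs{X^\gamma f}\le C_\gamma\abs{z_1}^p$ for every $\gamma$. For $f\in\cR$, define
\[
Tf(z_1,\xi)=\frac1\pi\int_\C\frac{f(z_1\eta,\xi)}{\bar\eta\,\eta^k(1-\eta)}\,dA(\eta),
\]
where $dA$ is Lebesgue measure. By the choice of $k$,
\[
\int_\C\frac{\abs\eta^{p-k-1}}{\abs{1-\eta}}\,dA(\eta)<\infty.
\]
Multiplication by $\eta$ is a translation in $w$, so differentiation under the integral sign gives $X^\gamma Tf=TX^\gamma f$. Hence $T$ maps $\cR$ to itself. The substitution $\zeta=z_1\eta$ gives
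\[
Tf(z_1,\xi)=\frac{z_1^k}\pi\int_\C\frac{f(\zeta,\xi)}{\bar\zeta\,\zeta^k}\,\frac{dA(\zeta)}{z_1-\zeta}.
\]
Since $1/(\pi z_1)$ is a fundamental solution of $\partial_{\bar z_1}$, we have $(Tf)_{\bar w}=f$. Likewise, $\overline Tf:=\overline{T\bar f}$ lies in $\cR$ and satisfies $(\overline Tf)_w=f$.

Choose a cut-off function $\chi(z_1)$ that equals $1$ for $\abs{z_1}\le1/2$ and has compact support in $\{\abs{z_1}<2/3\}$. Extended by zero, $\chi u_{w\bar w}$ lies in $\cR$. Put $v=T\overline T(\chi u_{w\bar w})$. Then $v\in\cR_q$ on $\Omega$, and $v_{w\bar w}=\chi u_{w\bar w}$.

Thus $u-v\in\cR_0$ is bounded, and it is harmonic in $z_1$ for $0<\abs{z_1}<1/2$. The singularity at $z_1=0$ is removable. Poisson's formula on the circle $\abs{z_1}=1/3$ then shows that $u-v$ is smooth in $(z_1,\xi)$, with bounded derivatives, for $\abs{z_1}\le1/4$. On the rest of $\Omega$ the same is true because $u-v\in\cR_0$. So $u-v\in C_b^\infty(\Omega)\subset\cE_q$.
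\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
By Corollary \ref{cor:start}, $\varphi\in\cE_1$. It therefore suffices to show that $\varphi\in\cE_q$, with $q\ge1$, implies $\varphi\in\cE_{q+1/2}$. Suppose then that $\varphi=P+R$ with $P\in\cP$ and $R\in\cR_q$. Put
\[
\mathcal S=\cP_++\cR_{q+1}.
\]
By Lemma \ref{lem:formal}(1), $\cE_q\,\mathcal S\subset\mathcal S$. We claim that the right hand side of \eqref{eqn:schur} lies in $\mathcal S$.

The map $(z,\varphi,M)$ has components in $\cE_q$. For $C$ large, it takes its values in the product of $\Omega$, the interval $(-C,C)$, and the convex set of Hermitian matrices strictly between $(2c)^{-1}I$ and $2cI$. By Lemma \ref{lem:smooth}, the coefficients $e^{\lambda\varphi+h}/\det M$ and $(M^{-1})_{ba}$ lie in $\cE_q$. In \eqref{eqn:schur} they multiply $\abs{z_1}^{2\beta}\in\cP_+$ and
\[
\varphi_{w\bar b}\,\varphi_{a\bar w}=(P_{\bar b})_w(P_a)_{\bar w}+\big(P_{w\bar b}R_{a\bar w}+R_{w\bar b}P_{a\bar w}+R_{w\bar b}R_{a\bar w}\big).
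\]
By Lemma \ref{lem:formal}(2), the first term on the right lies in $\cP_+$, and the bracket lies in $\cR_{q+1}$. This proves the claim.

By Lemma \ref{lem:formal}(3), there is now $Q\in\cP_+$ with $(\varphi-Q)_{w\bar w}\in\cR_{q+1}$. Choose $q'\in(q+\frac12,q+1)$ with $\beta q'\notin\mathbb Z$. Lemma \ref{lem:linear} gives $\varphi-Q\in\cE_{q'}$, and hence $\varphi\in\cE_{q+1/2}$. \qed

\subsection{The proof of Corollary \ref{cor:main}}
Center the coordinates at a point of $D$ and rescale them so that the potential $\varphi$ is defined on $B_1$. The function $h=\log\det H(\varphi)+\mu\varphi$ is bounded by (S3), and it is pluriharmonic away from $D$ by the Einstein condition. So it extends smoothly across $D$, and Theorem \ref{thm:main} applies with $\lambda=-\mu$.

For each integer $k\ge1$, choose $P_k\in\cP$ with $\varphi-P_k\in\cR_k$. Then $P_{k+1}-P_k\in\cP\cap\cR_k$. For fixed $\xi$, each Fourier coefficient of this difference in $\theta$ is a finite sum of powers of $\rho$ and is $O(\rho^k)$. So, after like terms are collected, the difference contains only monomials of degree at least $k$. Consequently $P_1+\sum_k(P_{k+1}-P_k)$ defines a formal power series in $z_1$, $\bar z_1$ and $t=\abs{z_1}^{2\beta}$, with coefficients smooth in $\xi$. By Borel's theorem, it is the Taylor series along $\{z_1=t=0\}$ of a smooth function $\Psi(z,t)$.

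By Taylor's formula, $E=\varphi-\Psi(z,\abs{z_1}^{2\beta})$ satisfies $X^\gamma E=O(\rho^q)$ near the origin, for all $\gamma$ and $q$. Since $z_1^r\bar z_1^s\partial_{z_1}^r\partial_{\bar z_1}^s$ is a polynomial in $\partial_w$ and $\partial_{\bar w}$, every ordinary derivative of $E$ tends to zero on $D$. Thus $E$ is smooth, and we may take $\Phi=\operatorname{Re}(\Psi+E)$. \qed

\end{document}
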